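\documentclass[romanappendices,letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Sh}{\hat{S}}
\newcommand{\sh}{\hat{s}}
\newcommand{\Wh}{\hat{W}}
\newcommand{\e}{\epsilon}
\newcommand{\Bern}{\mathrm{Bern}}
\DeclareMathOperator\E{E}
\let\P\relax
\DeclareMathOperator\P{P}
\DeclareMathOperator\Var{Var}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}[section]
\allowdisplaybreaks

\begin{document}
\title{Optimal estimation with a noncausal helper\\ when the residual interference is binary}
\author{Claude}
\date{Autonomous unpublished manuscript}
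\maketitle

\begin{abstract}
We study the estimation of a signal in independent interference when a cost-constrained helper knows the interference noncausally. Chia, Soundararajan and Weissman solved the causal version of this problem and left the noncausal version open, even for Bernoulli sources and Hamming distortion. We give a single-letter solution for every discrete memoryless system in which the interference and the helper's action affect the receiver through one binary variable. The alphabets, source distributions, channel, cost and distortion measure are otherwise arbitrary, and the helper may also send a message. Hybrid coding is optimal for all such systems. In the Bernoulli case, the minimum distortion is the value of an explicit convex program. When both sources are biased and this value is positive, it is strictly larger than both of the earlier lower bounds. The converse rests on a new entropy inequality, which allows the estimator in a Gel'fand--Pinsker argument to use past as well as future channel outputs. We prove it by passing to a functional inequality that tensorizes.
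\end{abstract}

\section{Introduction}

A decoder wishes to reconstruct a memoryless signal $S_1^n$ from a channel output $Y^n$ that is corrupted by an independent interference $S_2^n$. A helper sees the whole of $S_2^n$ in advance and chooses an input $X^n$ of limited cost. The helper knows nothing about the signal, so it can only cancel the interference, describe it, or shape it into something that the decoder can recognize and remove. How small can the distortion be made?

The basic example is binary. The sources are Bernoulli, $Y=X\oplus S_1\oplus S_2$, the helper may flip a fraction $C$ of the bits, and the distortion is Hamming. Cancelling interference bits one at a time wastes the helper's knowledge of the future. Moving $S_2^n$ to a codeword of a good channel code gives zero distortion, but may cost more than $C$. Between these extremes lie many possible schemes, including codes that the decoder can resolve only in part.

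This model is due to Chia, Soundararajan and Weissman~\cite{CSW}. They found the minimum distortion for a causal helper. For a noncausal helper, they gave an upper bound based on hybrid coding~\cite{MLK} and, in the binary example, two lower bounds. They determined the optimum in special cases, such as a uniform signal or a budget that suffices for zero distortion, and left the rest open. The Gaussian version is the vector form of Witsenhausen's counterexample~\cite{Wit} introduced by Grover and Sahai~\cite{GS}. Choudhuri and Mitra~\cite{CM} gave bounds for a discrete memoryless analogue and reported a matching converse in the Gaussian case. When the helper also sends a message, the problem is one of information embedding. Sumszyk and Steinberg~\cite{SS} solved it for a decoder that must recover the modified host without error, and Grover, Wagner and Sahai~\cite{GWS} studied lossy recovery of a Gaussian host. In state communication~\cite{SCCK,CKM}, by contrast, the decoder wants $S_2^n$ itself.

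The obstacle in the discrete problem is the converse. The auxiliary random variable of the Gel'fand--Pinsker argument~\cite{GP} contains the channel outputs on only one side of time $i$, whereas the estimator uses both sides. We remove this obstacle whenever $(X,S_2)$ affects the channel through a binary variable, which we call the \emph{residual}. Our main contributions are as follows.

\begin{enumerate}
\item For every system with a binary residual, we characterize the optimal tradeoff between distortion, cost and message rate (Theorem~\ref{thm:main}). At zero rate, this shows that the achievable distortion of~\cite[Theorem 2]{CSW} is optimal, up to taking closures.

\item We prove an inequality that bounds a difference of two $n$-letter entropies in terms of leave-one-out posteriors (Theorem~\ref{thm:loo}). It holds for dependent sequences and for every concave loss.

\item We solve the binary problem of~\cite{CSW} for all parameter values (Theorem~\ref{thm:binary}). We show that neither earlier lower bound is tight in the nondegenerate range, and we find in closed form the leading gain over symbol by symbol cancellation when the signal is nearly uniform.
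\end{enumerate}

Three known ideas enter the proof of Theorem~\ref{thm:loo}. The first is the use of convex envelopes, as in Witsenhausen and Wyner~\cite{WW}. The second is the duality between entropic and functional inequalities, together with induction on the dimension in the style of the Pr\'ekopa--Leindler inequality; see~\cite{LCCV}. The third is that a monotone norm in the plane is an integral of maxima~\cite[Theorem 2.5]{Mol}. We construct the norms we need explicitly, so the proof is self-contained.

Section~\ref{sec:def} contains the definitions. Section~\ref{sec:main} states the two main theorems and derives the first from the second, which is proved in Section~\ref{sec:loo}. Section~\ref{sec:binary} treats the binary problem, and Section~\ref{sec:concl} concludes.

\section{Definitions}\label{sec:def}

All alphabets are finite and logarithms are natural. We write $H_2$ for the binary entropy function, $p*q=p(1-q)+q(1-p)$, and $Y^{n\setminus i}=(Y^{i-1},Y_{i+1}^n)$. Other notation follows~\cite{EK}.

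\subsection{Estimation with a noncausal helper}

The sequences $S_1^n$ and $S_2^n$ are independent and i.i.d., and the channel $p(y|x,s_1,s_2)$ is memoryless. The cost $\rho(x)$ and the distortion $d(s_1,\sh_1)$ are finite and nonnegative. A message $M$ is uniform on a finite set $\mathcal M$ and independent of the sources. A code of length $n$ consists of
\begin{itemize}
\item an encoder, possibly randomized, that maps $(M,S_2^n)$ to $X^n$;
\item a decoder that maps $Y^n$ to $(\hat M,\Sh_1^n)$.
\end{itemize}
Its rate is $n^{-1}\log|\mathcal M|$, its cost is $n^{-1}\sum_i\E\rho(X_i)$, and its distortion is $n^{-1}\sum_i\E d(S_{1i},\Sh_{1i})$.

A triple $(R,C,D)$ with $R\ge0$ is \emph{achievable} if some sequence of codes has $\P(\hat M\ne M)\to0$, limiting rate at least $R$, limiting cost at most $C$ and limiting distortion at most $D$. The set of achievable triples is closed. The least $D$ for which $(0,C,D)$ is achievable is the minimum distortion $D(C)_{\rm min}$ of~\cite{CSW}.

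\subsection{Systems with a binary residual}

A system has a \emph{binary residual} if there is a function $a:\Xc\times\Sc_2\to\{0,1\}$ such that
\[
p(y|x,s_1,s_2)=p(y|w,s_1),\qquad w=a(x,s_2).
\]
We write $W=a(X,S_2)$. We assume that the helper has some effect, that is, $a(\cdot,s_2)$ takes both values for some $s_2$ of positive probability. The binary and erasure models of~\cite{CSW} are of this form with $W=X\oplus S_2$. So is a multilevel interference that is hard-limited after the helper has acted, $W=1\{X+S_2\ge0\}$.

Let $K(y|w)=\sum_{s_1}p(s_1)p(y|w,s_1)$. For $t\in[0,1]$, put $t_0=1-t$ and $t_1=t$, and define
\begin{equation}\label{eq:ell}
\ell(t)=\min_{g:\Yc\to\hat\Sc_1}\ \sum_{w,s_1,y}t_w\,p(s_1)p(y|w,s_1)\,d(s_1,g(y)).
\end{equation}
This function is continuous and concave. If $J$ is any side information such that $J-W-(S_1,Y)$ is a Markov chain, then
\begin{equation}\label{eq:bayes}
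\min_{\sh_1(\cdot,\cdot)}\E d(S_1,\sh_1(J,Y))=\E\ell(\P(W=1|J)).
\end{equation}

\section{Noncausal Estimation with a Binary Residual}\label{sec:main}

\begin{theorem}\label{thm:main}
In a system with a binary residual, $(R,C,D)$ is achievable if and only if
\begin{align}
R&\le I(U;Y)-I(U;S_2),\nonumber\\
C&\ge\E\rho(X),\label{eq:region}\\
D&\ge\E d(S_1,\sh_1(U,Y))\nonumber
\end{align}
for some distribution $p(s_1)p(s_2)p(u|s_2)$ and functions $x(u,s_2)$ and $\sh_1(u,y)$. It suffices to take $|\Uc|\le|\Sc_2|+4$. In particular,
\[
D(C)_{\rm min}=\min\big\{\E d(S_1,\sh_1(U,Y)):\ I(U;Y)\ge I(U;S_2),\ \E\rho(X)\le C\big\}.
\]
\end{theorem}

Thus there is no gain from a code that the decoder resolves only in part. It is optimal to decode one codeword $U^n$ completely and then estimate symbol by symbol.

\begin{remark}
The statement and its proof are unchanged if $d$ also depends on $W$, since the converse uses $d$ only through~\eqref{eq:ell} and~\eqref{eq:bayes}. Theorem~\ref{thm:main} therefore also solves information embedding with lossy recovery of a binary stegotext $W^n$, for any host and any memoryless attack channel. The lossless case is the subject of~\cite{SS}.
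\end{remark}

The converse depends on the following inequality.

\begin{theorem}\label{thm:loo}
Let $K$ be a channel from $\{0,1\}$ to $\Yc$, let $\ell:[0,1]\to\mathbb R$ be any continuous concave function, and let $c:\Vc\times\{0,1\}\to\mathbb R$. Suppose that
\begin{equation}\label{eq:one}
H(V)-H(Y)\le\ell(\P(W=1))+\E c(V,W)
\end{equation}
for every distribution of the form $p(v,w)K(y|w)$. Then, for every $n$ and every distribution of the form $p(v^n,w^n)\prod_iK(y_i|w_i)$,
\begin{equation}\label{eq:many}
H(V^n)-H(Y^n)\le\sum_{i=1}^n\E\big[\ell(\tau_i)+c(V_i,W_i)\big],
\qquad \tau_i=\P(W_i=1|Y^{n\setminus i}).
\end{equation}
\end{theorem}

To see what is new here, let $U_i=(V^{i-1},Y_{i+1}^n)$. The Csisz\'ar sum identity gives
\[
H(V^n)-H(Y^n)=\sum_{i=1}^n\big(H(V_i|U_i)-H(Y_i|U_i)\big),
\]
and hence~\eqref{eq:many} with $\P(W_i=1|U_i)$ in place of $\tau_i$. For a causal helper and $V^n=S_2^n$, this is enough, because $Y^{i-1}$ is useless once $S_2^{i-1}$ is known. A noncausal helper can use its early inputs to describe later interference, and then $U_i$ may say much less about $W_i$ than $Y^{n\setminus i}$ does. Theorem~\ref{thm:loo} shows that the inequality nevertheless holds for the posterior that the decoder actually has.

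\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textit{Achievability:} This is hybrid coding~\cite{MLK,CSW} combined with Gel'fand--Pinsker binning. The proof is in Appendix~\ref{app:ach}.

\textit{Converse:} For a distribution $P$ of $(S_2,W)$, let $F(P)=H(S_2)-H(Y)$ and $L(P)=\ell(\P(W=1))$. Let $\Ac$ be the set of triples $(P,\delta,\phi)$ for which there is a finite-valued $U$ such that $(S_2,W)\sim P$, $U-(S_2,W)-Y$ is a Markov chain, and
\begin{equation}\label{eq:A}
\E\ell(\P(W=1|U))\le\delta,\qquad H(S_2|U)-H(Y|U)\ge\phi .
\end{equation}
Equivalently, $\Ac$ is the convex hull of the compact set $\{(P,L(P),F(P))\}$ plus the cone $\{0\}\times[0,\infty)\times(-\infty,0]$. It is therefore closed and convex.

Fix a code of length $n$. Let $\bar P$ be the average over $i$ of the distributions of $(S_{2i},W_i)$, and put
\[
\bar\delta=\frac1n\sum_{i=1}^n\E\ell(\P(W_i=1|M,Y^{n\setminus i})),\qquad
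\bar\phi=\frac1n\big(H(S_2^n|M)-H(Y^n|M)\big).
\]
Since the channel is memoryless, $(M,Y^{n\setminus i})-W_i-(S_{1i},Y_i)$ is a Markov chain. By~\eqref{eq:bayes}, $\bar\delta$ is at most the distortion of the code.

\begin{claim}\label{clm}
The triple $(\bar P,\bar\delta,\bar\phi)$ belongs to $\Ac$.
\end{claim}

Suppose not. Strict separation gives $\lambda,\beta\ge0$ and a function $c(s_2,w)$, which absorbs the constant term, such that
\begin{align}
\lambda F(P)&\le\beta L(P)+\E_Pc\quad\text{for all }P,\label{eq:sep1}\\
\lambda\bar\phi&>\beta\bar\delta+\E_{\bar P}c.\label{eq:sep2}
\end{align}
If $\lambda>0$, then~\eqref{eq:sep1} is hypothesis~\eqref{eq:one} for the functions $\beta\ell/\lambda$ and $c/\lambda$. Applying Theorem~\ref{thm:loo} conditionally on each value of $M$ and averaging contradicts~\eqref{eq:sep2}. If $\lambda=0$, apply~\eqref{eq:sep1} to the conditional distribution of $(S_{2i},W_i)$ given $(M,Y^{n\setminus i})$ and average. This again contradicts~\eqref{eq:sep2}, and the claim follows.

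Take $U$ satisfying~\eqref{eq:A} for this triple. By the functional representation lemma~\cite[Appendix B]{EK}, we can write $W$ as a function of $(U,T,S_2)$, where $T$ is finite-valued and independent of $(U,S_2)$. Replacing $U$ by $(U,T)$ leaves $H(S_2|U)$ unchanged and increases neither $H(Y|U)$ nor $\E\ell(\P(W=1|U))$. So we may assume that $W=w(U,S_2)$.

Let $x(u,s_2)$ be a cheapest input with $a(x,s_2)=w(u,s_2)$. Such an input exists for each pair $(u,s_2)$ of positive probability, because $(S_2,W)\sim\bar P$. For the same reason, $\E\rho(X)$ is at most the cost of the code. By~\eqref{eq:bayes}, the best $\sh_1(u,y)$ has distortion at most $\bar\delta$. Finally,
\begin{align*}
I(U;Y)-I(U;S_2)&=H(Y)-H(S_2)+H(S_2|U)-H(Y|U)\\
&\ge H(Y)-H(S_2)+\bar\phi\\
&\stackrel{(a)}{\ge}\frac1nI(M;Y^n),
\end{align*}
where $(a)$ uses $H(S_2^n|M)=nH(S_2)$ and $H(Y^n)\le nH(Y)$. Along a sequence of codes that achieves $(R,C,D)$, Fano's inequality makes the last expression at least $R-o(1)$.

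To bound $|\Uc|$, we must preserve the distribution of $S_2$, $\P(W=1)$, the cost, the distortion and $H(S_2|U)-H(Y|U)$. These are $|\Sc_2|+3$ averages over $u$, so $|\Sc_2|+4$ values suffice by Carath\'eodory's theorem. With this bound, the region~\eqref{eq:region} is closed, which completes the converse.
\end{proof}

\begin{remark}
At zero rate, the converse takes no limit. Every code of cost at most $C$, of any length, has distortion at least the minimum in Theorem~\ref{thm:main}.
\end{remark}

\section{The Leave-One-Out Inequality}\label{sec:loo}

In this section we prove Theorem~\ref{thm:loo}. We first express a relaxation of $\ell$ as the expected logarithmic score of weights $m_w$, normalized in a norm that depends on the channel output. We then turn~\eqref{eq:one} into a functional inequality involving these norms and show that it tensorizes. The $n$-letter inequality holds for an arbitrary function of $(y^n,w^n)$. This is what allows the weight at time $i$ to depend on all the other outputs.

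For fixed $n$, both sides of~\eqref{eq:many} are continuous in $K$ and in $p(v^n,w^n)$. A small change in $K$ preserves~\eqref{eq:one} if a small constant is added to $c$. We may therefore assume that $K(y|w)>0$ and $p(v^n,w^n)>0$ everywhere. In particular, $0<\tau_i<1$.

\subsection{Norms adapted to the loss}

Define
\[
q_t(y)=\sum_wt_wK(y|w),\qquad \pi_t(w|y)=\frac{t_wK(y|w)}{q_t(y)},\qquad \Phi(t)=H_2(t)-H(q_t).
\]
Let $B$ be the lower convex envelope of $\ell-\Phi$ on $[0,1]$, and set
\[
\Delta=\Phi+B.
\]
Then $\Delta$ is continuous, $\Delta\le\ell$, and $\Delta=\ell$ at $0$ and $1$.

\begin{lemma}\label{lem:norm}
There are a finite measure $\nu$ on $[0,1]$, $\nu$-integrable functions $\alpha_w(y,\cdot)\ge0$, and numbers $m_w(y,t)>0$ such that the functions
\[
N_y(g_0,g_1)=\int\max_{w\in\{0,1\}}\{\alpha_w(y,k)g_w\}\,d\nu(k)
\]
satisfy the following for all $0<t<1$, $y\in\Yc$ and $g_0,g_1\ge0$:
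\begin{gather}
-\sum_{w,y}t_wK(y|w)\log m_w(y,t)=\Delta(t),\label{eq:score}\\
N_y(m_0(y,t),m_1(y,t))=1,\label{eq:unit}\\
N_y(g_0,g_1)\ge\sum_w\frac{\pi_t(w|y)}{m_w(y,t)}\,g_w,\qquad
N_y(g_0,g_1)\ge\max_we^{\Delta(w)}g_w.\label{eq:lower}
\end{gather}
\end{lemma}

\begin{proof}
Let $\eta_w(y,t)=\partial_t\log\pi_t(w|y)$. Direct differentiation gives
\[
\eta_0=-\frac{K(y|1)}{(1-t)q_t(y)},\qquad
\eta_1=\frac{K(y|0)}{t\,q_t(y)},\qquad
\Phi''(t)=-\sum_y\frac{K(y|0)K(y|1)}{t(1-t)q_t(y)}.
\]
Hence $\eta_0<0<\eta_1$, $\Phi''<0$, and
\begin{equation}\label{eq:eta}
\sum_w\pi_t(w|y)\eta_w=0,\qquad
\sum_yK(y|0)\eta_0=t\Phi''(t),\qquad
\sum_yK(y|1)\eta_1=-(1-t)\Phi''(t).
\end{equation}

\textit{Step 1: The curvature of $\Delta$.} Let $0<t<1$. If $\Delta(t)=\ell(t)$, a supporting line of $\ell$ at $t$ also supports $\Delta$ from above. If $\Delta(t)<\ell(t)$, then $B$ is affine near $t$, so $\Delta$ is concave near $t$. Thus $\Delta$ is continuous and has a local supporting line from above at each interior point, which implies that it is concave. Since $\Delta-\Phi$ is convex, the distributional second derivative of $\Delta$ lies between $\Phi''$ and $0$. It follows that $\Delta'$ is locally absolutely continuous on $(0,1)$ and that
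\[
\Delta''=\theta\,\Phi''\quad\text{almost everywhere}
\]
for some measurable $\theta:(0,1)\to[0,1]$.

\textit{Step 2: The weights.} Define
\begin{align*}
m_0(y,t)&=\exp\Big(-\Delta(0)+\int_0^t\theta(r)\eta_0(y,r)\,dr\Big),\\
m_1(y,t)&=\exp\Big(-\Delta(1)-\int_t^1\theta(r)\eta_1(y,r)\,dr\Big).
\end{align*}
The integrals are finite because $\eta_0$ is bounded near $0$ and $\eta_1$ is bounded near $1$. As functions of $t$, $m_0$ is nonincreasing and $m_1$ is nondecreasing. By~\eqref{eq:eta} and integration by parts,
\begin{align*}
-\sum_yK(y|0)\log m_0(y,t)&=\Delta(0)-\int_0^tr\Delta''(r)\,dr=\Delta(t)-t\Delta'(t),\\
-\sum_yK(y|1)\log m_1(y,t)&=\Delta(1)-\int_t^1(1-r)\Delta''(r)\,dr=\Delta(t)+(1-t)\Delta'(t).
\end{align*}
The boundary term at $0$ vanishes because concavity gives $\Delta(2r)-\Delta(r)\le r\Delta'(r)\le\Delta(r)-\Delta(0)$, and the term at $1$ vanishes for the same reason. Averaging the two identities with weights $t_0,t_1$ gives~\eqref{eq:score}.

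\textit{Step 3: The norms.} Fix $y$ and omit it from the notation. Put $b_w(t)=\pi_t(w|y)/m_w(t)$, so that
\[
b_0(t)=\exp\Big(\Delta(0)+\int_0^t(1-\theta)\eta_0\,dr\Big),\qquad
b_1(t)=\exp\Big(\Delta(1)-\int_t^1(1-\theta)\eta_1\,dr\Big).
\]
The function $b_0$ is nonincreasing and $b_1$ is nondecreasing. Both are bounded and extend to absolutely continuous functions on $[0,1]$, with $b_w(w)=e^{\Delta(w)}$. Let $\nu$ be Lebesgue measure plus unit masses at $0$ and $1$, and let
\[
(\alpha_0(k),\alpha_1(k))=
\begin{cases}
(0,\ b_1(0)),&k=0,\\
\big(-(1-\theta(k))\eta_0(k)b_0(k),\ (1-\theta(k))\eta_1(k)b_1(k)\big),&0<k<1,\\
(b_0(1),\ 0),&k=1.
\end{cases}
\]
Then $\alpha_0=-b_0'$ and $\alpha_1=b_1'$ almost everywhere in $(0,1)$, so
\begin{equation}\label{eq:tails}
\int_{(t,1]}\alpha_0\,d\nu=b_0(t),\qquad
\int_{[0,t)}\alpha_1\,d\nu=b_1(t),\qquad
\int\alpha_w\,d\nu=e^{\Delta(w)}.
\end{equation}
In the maximum that defines $N_y$, choose $w=0$ for $k>t$ and $w=1$ for $k<t$. This gives the first bound in~\eqref{eq:lower}. Choosing the same $w$ for all $k$ gives the second.

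It remains to prove~\eqref{eq:unit}. The first identity in~\eqref{eq:eta} shows that $\alpha_0(k)m_0(k)=\alpha_1(k)m_1(k)$ for $0<k<1$. For $t<k<1$, monotonicity then gives
\[
\alpha_0(k)m_0(t)\ge\alpha_0(k)m_0(k)=\alpha_1(k)m_1(k)\ge\alpha_1(k)m_1(t),
\]
and the inequalities are reversed for $0<k<t$. At $k=0$ and $k=1$, the competing term is zero. So the choice made above attains the maximum when $g_w=m_w(t)$, and~\eqref{eq:tails} gives
\[
N_y(m_0(t),m_1(t))=\sum_wb_w(t)m_w(t)=\sum_w\pi_t(w|y)=1.\qedhere
\]
\end{proof}

\subsection{A functional inequality}

For $G:\Yc^n\times\{0,1\}^n\to[0,\infty)$, define
\begin{align*}
\Lc_n(G)&=\sum_{v^n}\max_{w^n}\Big\{e^{-\sum_ic(v_i,w_i)}\prod_{y^n}G(y^n,w^n)^{K(y^n|w^n)}\Big\},\\
\Rc_n(G)&=\sum_{y^n}\int\max_{w^n}\Big\{G(y^n,w^n)\prod_{i=1}^n\alpha_{w_i}(y_i,k_i)\Big\}\,d\nu^{\otimes n}(k^n),
\end{align*}
where $K(y^n|w^n)=\prod_iK(y_i|w_i)$. Note that $\Rc_1(G)=\sum_yN_y(G(y,0),G(y,1))$.

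\begin{lemma}\label{lem:one}
If~\eqref{eq:one} holds, then $\Lc_1(G)\le\Rc_1(G)$ for every $G\ge0$.
\end{lemma}

\begin{proof}
By continuity we may assume that $G>0$. Let $\gamma_w=\prod_yG(y,w)^{K(y|w)}$, let $f(v)$ be a maximizing $w$ in the $v$th term of $\Lc_1(G)$, and put
\[
A_w=\sum_{v:f(v)=w}e^{-c(v,w)}.
\]
Then $\Lc_1(G)=A_0\gamma_0+A_1\gamma_1$.

Suppose first that $A_0,A_1>0$. For any $t\in[0,1]$, apply~\eqref{eq:one} to $W=f(V)$ with
\[
\P(V=v)=t_{f(v)}\,e^{-c(v,f(v))}/A_{f(v)}.
\]
For this distribution, $H(V)-\E c(V,W)=H_2(t)+\sum_wt_w\log A_w$. Hence the affine function $t\mapsto\sum_wt_w\log A_w$ lies below $\ell-\Phi$. It therefore lies below the convex envelope $B$, which means that
\begin{equation}\label{eq:edge}
H_2(t)+\sum_wt_w\log A_w\le\Delta(t)+H(q_t)\quad\text{for all }t.
\end{equation}
Now choose $t$ so that $t_w=A_w\gamma_w/\Lc_1(G)$. Then
\begin{align*}
\log\Lc_1(G)&=H_2(t)+\sum_wt_w\log(A_w\gamma_w)\\
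&\stackrel{(a)}{\le}\Delta(t)+H(q_t)+\sum_wt_w\log\gamma_w\\
&\stackrel{(b)}{=}\sum_{w,y}t_wK(y|w)\log\frac{G(y,w)}{q_t(y)m_w(y,t)}\\
&\stackrel{(c)}{\le}\log\sum_{w,y}\frac{\pi_t(w|y)}{m_w(y,t)}\,G(y,w)\\
&\stackrel{(d)}{\le}\log\Rc_1(G),
\end{align*}
where $(a)$ is~\eqref{eq:edge}, $(b)$ is~\eqref{eq:score}, $(c)$ is Jensen's inequality, and $(d)$ is the first bound in~\eqref{eq:lower}.

Suppose next that $f$ is identically equal to $w$. Applying~\eqref{eq:one} to $W=w$ and $\P(V=v)=e^{-c(v,w)}/A_w$ gives $\log A_w\le\Delta(w)+H(K(\cdot|w))$, since $\ell(w)=\Delta(w)$. By the arithmetic--geometric mean inequality and the second bound in~\eqref{eq:lower},
\[
\Lc_1(G)=A_w\gamma_w\le e^{\Delta(w)}\prod_y\Big(\frac{G(y,w)}{K(y|w)}\Big)^{K(y|w)}
\le e^{\Delta(w)}\sum_yG(y,w)\le\Rc_1(G).\qedhere
\]
\end{proof}

\subsection{Tensorization}

\begin{lemma}\label{lem:tensor}
If $\Lc_1(G)\le\Rc_1(G)$ for every $G\ge0$, then $\Lc_n(G)\le\Rc_n(G)$ for every $n$ and every $G\ge0$.
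\end{lemma}

\begin{proof}
We use induction on $n$. Primes denote the first $n-1$ coordinates, and $\alpha_{w'}(y',k')=\prod_{i<n}\alpha_{w_i}(y_i,k_i)$. For each $v_n$, define
\[
G_{v_n}(y',w')=\max_{w_n}\Big\{e^{-c(v_n,w_n)}\prod_{y_n}G(y',y_n,w',w_n)^{K(y_n|w_n)}\Big\}.
\]
Since $\sum_{y'}K(y'|w')=1$, for every $w^n$ we have
\[
e^{-c(v_n,w_n)}\prod_{y^n}G(y^n,w^n)^{K(y^n|w^n)}\le\prod_{y'}G_{v_n}(y',w')^{K(y'|w')}.
\]
Together with the induction hypothesis, this gives
\begin{equation}\label{eq:ind}
\Lc_n(G)\le\sum_{v_n}\Lc_{n-1}(G_{v_n})\le\sum_{v_n}\Rc_{n-1}(G_{v_n}).
\end{equation}

Now fix $(y',k')$ and define a function of the last coordinate by
\[
\bar G(y_n,w_n)=\max_{w'}\{\alpha_{w'}(y',k')\,G(y',y_n,w',w_n)\}.
\]
Since $\sum_{y_n}K(y_n|w_n)=1$, for every $w'$ we have
\[
\alpha_{w'}(y',k')\,G_{v_n}(y',w')\le\max_{w_n}\Big\{e^{-c(v_n,w_n)}\prod_{y_n}\bar G(y_n,w_n)^{K(y_n|w_n)}\Big\}.
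\]
Maximizing over $w'$ and summing over $v_n$, we obtain
\[
\sum_{v_n}\max_{w'}\{\alpha_{w'}(y',k')\,G_{v_n}(y',w')\}\le\Lc_1(\bar G)\le\Rc_1(\bar G).
\]
Sum this over $y'$ and integrate over $k'$. The left side becomes the last expression in~\eqref{eq:ind}, and the right side becomes $\Rc_n(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loo}]
Regard $\tau_i$ as a function of $y^{n\setminus i}$, and choose
\[
G(y^n,w^n)=p(y^n)\prod_{i=1}^nm_{w_i}\big(y_i,\tau_i(y^{n\setminus i})\big).
\]
For fixed $y^n$, this is a product of functions of the individual $w_i$. The maximum and the integral in $\Rc_n(G)$ therefore factor, and~\eqref{eq:unit} gives
\[
\Rc_n(G)=\sum_{y^n}p(y^n)\prod_{i=1}^nN_{y_i}\big(m_0(y_i,\tau_i),m_1(y_i,\tau_i)\big)=1.
\]
Let $z(v^n)$ be the $v^n$th term of $\Lc_n(G)$. Lemmas~\ref{lem:one} and~\ref{lem:tensor} show that $\sum_{v^n}z(v^n)\le1$. Hence
\begin{align*}
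H(V^n)&\stackrel{(a)}{\le}-\E\log z(V^n)\\
&\stackrel{(b)}{\le}\sum_{i=1}^n\E c(V_i,W_i)-\E\log G(Y^n,W^n)\\
&=\sum_{i=1}^n\E c(V_i,W_i)+H(Y^n)-\sum_{i=1}^n\E\log m_{W_i}(Y_i,\tau_i)\\
&\stackrel{(c)}{=}\sum_{i=1}^n\E c(V_i,W_i)+H(Y^n)+\sum_{i=1}^n\E\Delta(\tau_i).
\end{align*}
Here $(a)$ is Gibbs' inequality. In $(b)$, we took $w^n=W^n$ in the maximum and used the fact that $Y^n$ has distribution $K(\cdot|W^n)$ given $(V^n,W^n)$. For $(c)$, note that given $Y^{n\setminus i}$, the pair $(W_i,Y_i)$ has distribution $t_wK(y|w)$ with $t=\tau_i$, so~\eqref{eq:score} applies. Since $\Delta\le\ell$, the theorem follows.
\end{proof}

\section{Binary Estimation with a Helper}\label{sec:binary}

We now turn to the binary problem of~\cite{CSW}. Here $S_1\sim\Bern(p_1)$ and $S_2\sim\Bern(p_2)$ with $p_1,p_2\le1/2$, $Y=X\oplus S_1\oplus S_2$, $\rho(x)=x$, and $d$ is Hamming distortion. The residual is $W=X\oplus S_2$, and $\ell(t)=\min\{t,p_1,1-t\}$.

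\subsection{The distortion-cost function}

\begin{theorem}\label{thm:binary}
In the binary problem, $(R,C,D)$ is achievable if and only if there are a probability vector $(\lambda_0,\dots,\lambda_4)$ and numbers $\sigma_0,\dots,\sigma_4\in[0,1]$ with $\sum_u\lambda_u\sigma_u=p_2$ such that
\begin{align*}
C&\ge\lambda_0\sigma_0+\lambda_1(1-\sigma_1),\\
D&\ge\lambda_2\sigma_2+\lambda_3p_1+\lambda_4(1-\sigma_4),\\
R&\le H_2\Big(p_1*\sum_u\lambda_uw_u\Big)-H_2(p_2)+\sum_u\lambda_u\big(H_2(\sigma_u)-H_2(p_1*w_u)\big),
\end{align*}
where $w_0=0$, $w_1=1$, and $w_u=\sigma_u$ for $u=2,3,4$. These constraints are convex in the variables $(\lambda_u,\lambda_u\sigma_u)$. Minimizing $D$ with $R=0$ gives $D(C)_{\rm min}$.
\end{theorem}

The optimal codeword marks each position in one of five ways. At positions marked $u=0$ or $u=1$, the helper forces the residual to equal $u$, and the decoder subtracts it. At positions marked $2$, $3$ or $4$, the helper does nothing, and the decoder outputs $Y$, $0$ or $Y\oplus1$, respectively.

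\begin{proof}
For the scheme just described, with $\lambda_u=\P(U=u)$ and $\sigma_u=\P(S_2=1|U=u)$, the three constraints are those in~\eqref{eq:region}. This proves achievability.

Conversely, take any $U$ in Theorem~\ref{thm:main}, with the best estimator. The rate and the distortion depend on the conditional distribution of $(S_2,W)$ given $U=u$ only through its marginals $\Bern(\sigma)$ and $\Bern(t)$. We may therefore replace it by the cheapest coupling of these marginals. If $t<\sigma$, this coupling sets $W=S_2$ with probability $t/\sigma$ and $W=0$ otherwise, independently of $S_2$. If $t>\sigma$, it mixes $W=S_2$ with $W=1$ in the same way, and if $t=\sigma$, it sets $W=S_2$. Adjoining this independent choice to $U$ does not decrease the rate or increase the distortion.

Each value of $U$ now has $W=0$, $W=1$ or $W=S_2$. In the first two cases the distortion is zero. In the third, one of the three estimators above attains $\ell(\sigma)$. Merge all values of $U$ of the same one of these five types. This preserves the cost, the distortion and $H(Y)$. It does not decrease $H(S_2|U)-H(Y|U)$, because $H_2(\sigma)$ and $H_2(\sigma)-H_2(p_1*\sigma)$ are concave in $\sigma$. The same concavity, applied to the perspectives of these functions, shows that the constraints are convex.
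\end{proof}

\subsection{Comparison of bounds}

Theorems 3 and 4 of~\cite{CSW} give the lower bounds
\begin{align*}
D_1&=\min\big\{H_2^{-1}\big(H(S_1)+H(S_2)-H(Y)\big)-\E X\big\},\\
D_2&=\min H_2^{-1}\big(H(S_1)+H(W|U)+I(U;S_2)-H(Y)\big).
\end{align*}
The first minimum is over $p(x|s_2)$, the second is over $p(u|s_2)$ and $x(u,s_2)$, and both are subject to $\E X\le C$. The inverse takes values in $[0,1/2]$ and is zero for negative arguments.

\begin{proposition}\label{prop:strict}
If $0<p_1,p_2<1/2$ and $D(C)_{\rm min}>0$, then $D(C)_{\rm min}>\max\{D_1,D_2\}$.
\end{proposition}

\begin{proof}
Let $D=D(C)_{\rm min}$ and note that $C<p_2$, since otherwise the helper could cancel $S_2$. Take an optimal scheme from Theorem~\ref{thm:binary} and put $\Wh=Y\oplus\Sh_1$, so that $\P(\Wh\ne W)=D$. We use the following observation. At a value of $U$ with $W=S_2$, the posterior odds of $S_2$ given $Y=1$ and given $Y=0$ differ by the factor $((1-p_1)/p_1)^2$. So if $\P(\Wh\ne S_2|U=u,Y=y)$ equals the same number $\xi\in(0,1/2]$ for both $y$, then $\xi=p_1$ and $\sigma_u=1/2$.

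For $D_2$, we have
\[
H(S_1)+H(W|U)+I(U;S_2)-H(Y)=H(W|U,Y)-I(U;Y)+I(U;S_2)\le H(W|U,Y)\le H_2(D).
\]
If $D_2=D$, Fano's inequality is tight, so $\P(\Wh\ne W|U,Y)=D$ almost surely. Then $\lambda_0=\lambda_1=0$, and the observation gives $\sigma_u=1/2$ for every $u$ that is used. This contradicts $p_2<1/2$.

For $D_1$, let $\xi=\P(\Wh\ne S_2)\le D+\E X$. Then
\[
H(S_1)+H(S_2)-H(Y)=H(S_2|U,Y)-I(U;Y)+I(U;S_2)\le H(S_2|U,Y)\le H_2(\xi).
\]
If $D_1=D$, then $\xi=D+\E X\in(0,1/2]$ and $\P(\Wh\ne S_2|U,Y)=\xi$ almost surely. Since $D>0$, some value of $U$ with $W=S_2$ is used. The observation gives $\xi=p_1$, so $D_1\ge p_1-C$. But taking $X\sim\Bern(C)$ independent of $S_2$ in the definition of $D_1$ gives $H(Y)>H(S_2)$, and hence $D_1<p_1-C$. This is a contradiction.
\end{proof}

\subsection{A nearly uniform signal}

When $p_1=1/2$, symbol by symbol cancellation is optimal and gives distortion $p_2-C$ for $C<p_2$~\cite[Proposition 3]{CSW}. The next result gives the exact leading gain from coding as $p_1$ moves away from $1/2$. The gain comes from choosing the positions at which to cancel so that the choice itself describes the interference.

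\begin{proposition}\label{prop:exp}
Fix $0<C<p_2<1/2$ and let $\e=1-2p_1$. As $\e\to0$,
\[
D(C)_{\rm min}=p_2-C-\frac{2C(p_2-C)}{\log\frac{1-p_2}{p_2}}\,\e^2+o(\e^2).
\]
\end{proposition}

The proof is in Appendix~\ref{app:exp}.

\section{Conclusion}\label{sec:concl}

We have determined the tradeoff between distortion, cost and message rate for a noncausal helper whenever the residual interference is binary. Hybrid coding is optimal for this whole class. In particular, the binary problem of~\cite{CSW} reduces to a convex program with five auxiliary symbols.

The result does not cover larger residual alphabets, or distortion measures that depend on $S_2$ other than through $W$. The proof of Lemma~\ref{lem:tensor} works for all finite alphabets. The binary assumption is needed in Lemmas~\ref{lem:norm} and~\ref{lem:one}, which construct norms that lose nothing in one letter. In higher dimensions, not every monotone norm is an integral of maxima~\cite{Mol}. It would be interesting to identify the larger systems for which lossless norms of this kind still exist.

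\appendices
\section{Achievability for Theorem~\ref{thm:main}}\label{app:ach}

We use the typicality lemmas of~\cite[Chapters 2 and 3]{EK}. Fix $p(u|s_2)$, $x(u,s_2)$ and $\sh_1(u,y)$ satisfying~\eqref{eq:region}, and suppose first that $R<I(U;Y)-I(U;S_2)$.

If $I(U;S_2)>0$, choose $R'>I(U;S_2)$ with $R+R'<I(U;Y)$. For each of $\lceil e^{nR}\rceil$ messages $m$, generate $\lceil e^{nR'}\rceil$ codewords $U^n(m,l)$ i.i.d. according to $p(u)$. If $I(U;S_2)=0$, generate one codeword per message. The encoder selects the least $l$ for which $U^n(M,l)$ is jointly $\e'$-typical with $S_2^n$, or $l=1$ if there is none, and sends $x(U_i,S_{2i})$. The decoder looks for a unique codeword that is jointly $\e$-typical with $Y^n$, where $\e>\e'$. It outputs the corresponding message and the estimates $\sh_1(U_i,Y_i)$.

By the covering lemma (or the law of large numbers, if $I(U;S_2)=0$) and the conditional typicality lemma, with probability tending to one the encoder succeeds and its codeword is jointly typical with $(S_1^n,S_2^n,X^n,Y^n)$. Condition on success, on $(M,S_2^n)$, and on the selected index and codeword. Every other codeword is then independent of $Y^n$. Its distribution is the original one, except that an earlier codeword for the same message is conditioned on not being jointly typical with $S_2^n$. Such codewords exist only when $I(U;S_2)>0$, and then the conditioning event has probability at least $1/2$ for small $\e'$ and large $n$. So each wrong codeword is jointly typical with $Y^n$ with probability at most $2e^{-n(I(U;Y)-\delta(\e))}$, where $\delta(\e)\to0$ as $\e\to0$.

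By the union bound, the probability that any of these steps fails tends to zero, and the same holds for some sequence of fixed codebooks. The typical average lemma and the boundedness of $\rho$ and $d$ give the required cost and distortion as $\e\to0$.

Now suppose that $R=I(U;Y)-I(U;S_2)$. If $K(\cdot|0)\ne K(\cdot|1)$, let $U'$ be a uniform bit independent of $S_2$. Let the helper set $W=U'$ at a value of $s_2$ where it controls $W$, and use a fixed input elsewhere. Then $I(U';Y)>0=I(U';S_2)$. Use $U'$ with probability $\kappa$ and $U$ otherwise, and include this choice in the auxiliary random variable. The rate $(1-\kappa)R$ now satisfies the strict inequality, while the cost and distortion change by $O(\kappa)$. Letting $\kappa\to0$ gives the result.

Finally, if $K(\cdot|0)=K(\cdot|1)$, then $I(U;Y)=0$, so $R=0$ and $U$ is independent of $S_2$. A single codeword whose empirical distribution tends to $p(u)$ then suffices.

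\section{Proof of Proposition~\ref{prop:exp}}\label{app:exp}

Let $\beta=\log((1-p_2)/p_2)$, and let $\psi(\sigma)$ be the relative entropy of $\Bern(\sigma)$ with respect to $\Bern(p_2)$. Then
\begin{equation}\label{eq:psi}
\beta\sigma-H_2(\sigma)=\beta p_2-H_2(p_2)+\psi(\sigma),\qquad I(U;S_2)=\sum_u\lambda_u\psi(\sigma_u).
\end{equation}
Since $H_2(1/2-x)=\log2-2x^2+O(x^4)$, we also have, uniformly over all schemes,
\begin{equation}\label{eq:weak}
I(U;Y)=2\e^2\Var(\E[W|U])+O(\e^4).
\end{equation}

\textit{Upper bound:} In Theorem~\ref{thm:binary}, take $\lambda_3=\lambda_4=0$, $\lambda_1=\kappa\e^2$ and $\sigma_1=1-p_2$, where $\kappa>0$ is fixed. Choose $\sigma_0=\sigma_2=p_2+O(\e^2)$ so that $\sum_u\lambda_u\sigma_u=p_2$, and choose $\lambda_0$ so that the cost is $C$. The distortion is then $p_2-C-(1-2p_2)\kappa\e^2$. Moreover,
\[
I(U;S_2)=\beta(1-2p_2)\kappa\e^2+O(\e^4),\qquad \Var(\E[W|U])\to C(p_2-C).
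\]
By~\eqref{eq:weak}, the scheme is feasible for small $\e$ whenever $\beta(1-2p_2)\kappa<2C(p_2-C)$. This gives the upper bound.

\textit{Lower bound:} Take an optimal scheme, with distortion $D$ and cost $C'\le C$. Given $U=0,1,2,3,4$, the sum of the conditional cost and distortion is $\sigma_0$, $1-\sigma_1$, $\sigma_2$, $p_1$ and $1-\sigma_4$, respectively. Apply the first identity in~\eqref{eq:psi} to each of these, using it at $\sigma=1/2$ for $u=3$, and average. For small $\e$, this gives
\begin{equation}\label{eq:low}
\beta(D+C'-p_2)\ge-I(U;S_2)+\lambda_1\psi(1-\sigma_1)+\lambda_4\psi(1-\sigma_4)+\tfrac12\lambda_3\psi(1/2).
\end{equation}
Symbol by symbol cancellation shows that $D\le p_2-C$, and~\eqref{eq:weak} shows that $I(U;S_2)\le I(U;Y)=O(\e^2)$. Hence $C'=C-O(\e^2)$, and each of the last three terms in~\eqref{eq:low} is $O(\e^2)$. So is each $\lambda_u\psi(\sigma_u)$, by~\eqref{eq:psi}.

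Since $\psi(\sigma)+\psi(1-\sigma)\ge2\psi(1/2)>0$, it follows that $\lambda_1,\lambda_3,\lambda_4\to0$. By Pinsker's inequality, $\lambda_u|\sigma_u-p_2|\to0$ for every $u$. Therefore $\lambda_0\to C/p_2$, $\lambda_2\to1-C/p_2$, and $\Var(\E[W|U])\to C(p_2-C)$. Substituting in~\eqref{eq:weak} and~\eqref{eq:low} gives
\[
D\ge p_2-C-\frac{I(U;Y)}{\beta}=p_2-C-\frac{2C(p_2-C)}{\beta}\,\e^2+o(\e^2),
\]
which completes the proof.

\end{document}
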